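\documentclass[12pt]{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}

\def\AA{{\mathbb A}}
\def\GG{{\mathbb G}}
\def\QQ{{\mathbb Q}}
\def\cI{\mathcal{I}}
\def\cO{\mathcal{O}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\fc{\mathfrak{c}}
\DeclareMathOperator{\ord}{ord}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title{Multiplier ideals of sums from subadditivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Musta\c{t}\u{a}'s formula
$$\cI\left(X,\gamma\cdot(\fa+\fb)\right)\subseteq\sum_{\alpha+\beta=\gamma}
\cI(X,\alpha\cdot\fa)\cdot\cI(X,\beta\cdot\fb)$$
for nonzero ideals $\fa$, $\fb$ on a smooth complex variety $X$. It consists
in applying subadditivity to two ideals on $X\times\AA^1$ and reading off one
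coefficient. The versions for graded systems of ideals and for products of
varieties are obtained as well.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\fa$ be a nonzero coherent ideal on a smooth complex variety $X$. Its
multiplier ideals form a decreasing family, indexed by the set $\QQ_+$ of
nonnegative rational numbers, which measures how singular $V(\fa)$ is. To
define them, one chooses a log resolution $\mu\colon X'\to X$ of $\fa$, writes
$\fa\cdot\cO_{X'}=\cO_{X'}(-D)$, and puts
$$\cI(X,\alpha\cdot\fa)=\mu_*\cO_{X'}(K_{X'/X}-\lfloor\alpha D\rfloor).$$

For a product of two nonzero ideals, Demailly, Ein and Lazarsfeld
\cite[Variant~2.5]{del} proved the Subadditivity theorem: for every rational
$\alpha>0$,
\begin{equation}\label{subadd}
\cI(X,\alpha\cdot(\fa\fb))\subseteq
\cI(X,\alpha\cdot\fa)\cdot\cI(X,\alpha\cdot\fb).
\end{equation}
Our purpose is to give a simple proof of the corresponding result for sums,
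which is due to Musta\c{t}\u{a} \cite{mustata}. In all sums below, $\alpha$
and $\beta$ run over $\QQ_+$.

\begin{theorem}\label{one_ideal}
Any two nonzero ideals $\fa$, $\fb$ on a smooth variety $X$ satisfy, for all
$\gamma\in\QQ_+$,
$$\cI(X,\gamma\cdot(\fa+\fb))\subseteq\sum_{\alpha+\beta=\gamma}
\cI(X,\alpha\cdot\fa)\cdot\cI(X,\beta\cdot\fb).$$
\end{theorem}

The same argument covers the asymptotic version in \cite{mustata}. Let
$\fa_{\bullet}=(\fa_i)_{i\geq 0}$ be a graded system of nonzero ideals, so
that $\fa_0=\cO_X$ and $\fa_i\fa_j\subseteq\fa_{i+j}$. Following \cite{els},
we write $\cI(X,\alpha\cdot\|\fa_p\|)$ for the largest of the ideals
$\cI(X,\alpha/q\cdot\fa_{pq})$, $q\geq 1$.

\begin{theorem}\label{asymptotic}
Given graded systems $\fa_{\bullet}$, $\fb_{\bullet}$ of nonzero ideals on a
smooth variety $X$, put $\fc_m=\sum_{i+j=m}\fa_i\fb_j$. Then for all $p\geq 1$
and $\gamma\in\QQ_+$,
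$$\cI(X,\gamma\cdot\|\fc_p\|)\subseteq\sum_{\alpha+\beta=\gamma}
\cI(X,\alpha\cdot\|\fa_p\|)\cdot\cI(X,\beta\cdot\|\fb_p\|).$$
\end{theorem}

The original proof computes a multiplier ideal on $X\times X$ and restricts it
to the diagonal. The computation rewrites a sum of ideals as an intersection,
passes to log resolutions by local vanishing and the K\"unneth formula, and
ends with Howald's theorem on monomial ideals \cite{howald}. Later proofs
first establish an equality involving mixed multiplier ideals,
\begin{equation}\label{takagi}
\cI(X,\gamma\cdot(\fa+\fb))=\sum_{\alpha+\beta=\gamma}
\cI\left(X,(\alpha\cdot\fa)\cdot(\beta\cdot\fb)\right),
\end{equation}
and then apply subadditivity to each term. Takagi \cite{takagi} obtained
(\ref{takagi}) by reduction to positive characteristic, using the comparison
with test ideals in \cite{hy}. Jow and Miller \cite{jm} obtained it by
constructing an exact complex on a log resolution, indexed by a subdivision of
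the segment $\alpha+\beta=\gamma$, and pushing it forward by local vanishing.

We show that the first of these two steps can be dropped. We neither use nor
reprove the finer statement (\ref{takagi}). Apart from (\ref{subadd}), whose
short proof is recalled in Remark~\ref{inputs}, we need only the definition of
multiplier ideals and one monomial change of variables. In particular, the
passage from (\ref{subadd}) to the theorems involves no exact sequence and no
cohomology.

\smallskip

Here is the argument for Theorem~\ref{one_ideal}, with $X$ affine. We adjoin a
variable $t$ and observe that a sum of ideals then sits inside a product:
\begin{equation}\label{trick}
t^N\cdot(\fa+\fb)\subseteq(\fa,t^N)\cdot(\fb,t^N).
\end{equation}
Take $N$ large and divisible, and put $\delta=\gamma+2/N$. If
$h\in\cI(X,\gamma\cdot(\fa+\fb))=\cI(X,\delta\cdot(\fa+\fb))$, then
(\ref{trick}) and (\ref{subadd}) give
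$$h\,t^{N\delta}\in\cI\left(X\times\AA^1,\delta\cdot(\fa,t^N)\right)\cdot
\cI\left(X\times\AA^1,\delta\cdot(\fb,t^N)\right).$$
A weighted blow-up shows that the coefficient of $t^j$ in any element of the
first factor lies in $\cI(X,\alpha_j\cdot\fa)$, where
$\alpha_j=\delta-(j+1)/N$, and likewise for the second factor. Since
$\alpha_j+\alpha_k=\gamma$ whenever $j+k=N\delta$, the theorem follows by
taking the coefficient of $t^{N\delta}$.

The weighted blow-up is standard, and ideals such as $(\fa,t^N)$ are familiar
as the flag ideals of K-stability (see \cite{bhj} for both). What we believe
to be new is the use of (\ref{trick}) to deduce the summation formula from
subadditivity.

\smallskip

In the second section we recover the formula on a product of varieties. In
\cite{mustata} this is the main step towards Theorem~\ref{one_ideal}, while
here it is a consequence.

\begin{theorem}\label{equality}
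Let $\fa$ and $\fb$ be nonzero ideals on smooth varieties $X$ and $Y$,
respectively, and write $p$, $q$ for the two projections of $X\times Y$. Then
for all $\gamma\in\QQ_+$,
$$\cI\left(X\times Y,\gamma\cdot(p^{-1}\fa+q^{-1}\fb)\right)
=\sum_{\alpha+\beta=\gamma}
p^{-1}\cI(X,\alpha\cdot\fa)\cdot q^{-1}\cI(Y,\beta\cdot\fb).$$
\end{theorem}

\section{The summation formula}

All varieties are complex and all ideals are coherent. By a \emph{divisor
over} a smooth variety $X$ we mean a prime divisor $E$ on a smooth variety
$X'$ equipped with a birational morphism $X'\to X$, not necessarily proper.
Its log discrepancy is $A(E)=1+\ord_E(K_{X'/X})\geq 1$. Every such $E$ appears
on some log resolution of a given ideal, and multiplier ideals do not depend
on the resolution \cite[Theorem~9.2.18]{lazarsfeld}. Hence, for $X$ affine and
$f\in\cO(X)$, the definition says that $f\in\cI(X,\alpha\cdot\fa)$ if and only
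if
\begin{equation}\label{criterion}
\ord_E(f)+A(E)>\alpha\cdot\ord_E(\fa)
\quad\text{for every divisor $E$ over $X$.}
\end{equation}
We put $\cI(X,\alpha\cdot\fa)=\cO_X$ for $\alpha<0$, so that this criterion
holds for all $\alpha\in\QQ$. It shows that $\cI(X,\alpha\cdot\fa)$ increases
with $\fa$ and decreases with $\alpha$. Moreover, this ideal does not change
when $\alpha\in\QQ_+$ is slightly increased, because
$\lfloor\alpha D\rfloor$ does not.

\smallskip

We prove Theorems~\ref{one_ideal} and~\ref{asymptotic} together, in the
following form (compare \cite[Corollary~1.4]{mustata}). For
Theorem~\ref{one_ideal} alone, the reader may take $m=n=1$, $\fa_1=\fa$ and
$\fb_1=\fb$ throughout.

\begin{theorem}\label{main}
Let $m,n\geq 1$, and let $\fa$, $\fb$ and $\fa_i$, $\fb_i$, for
$0\leq i\leq m$, be nonzero ideals on a smooth variety $X$. Suppose that
$\fa_0=\fb_0=\cO_X$, and that $\fa_i^n\subseteq\fa^i$ and
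$\fb_i^n\subseteq\fb^i$ for all $i$. If $\fc=\sum_{i=0}^m\fa_i\fb_{m-i}$, then
for all $\gamma\in\QQ_+$,
$$\cI(X,\gamma/m\cdot\fc)\subseteq\sum_{\alpha+\beta=\gamma}
\cI(X,\alpha/n\cdot\fa)\cdot\cI(X,\beta/n\cdot\fb).$$
\end{theorem}

The assertion is local, so we assume that $X$ is affine, and we write
$\cO(X\times\AA^1)=\cO(X)[t]$. We begin with the Gauss extension of a
divisorial valuation. It is well known (see \cite[\S 4]{bhj}), but we include
the computation.

\begin{lemma}\label{gauss}
For every divisor $E$ over $X$ and every $r\in\QQ_+$, there are a divisor $F$
over $X\times\AA^1$ and an integer $u\geq 1$ such that $A(F)=u\,(A(E)+r)$ and
$$\ord_F\Big(\sum_jf_jt^j\Big)=u\cdot\min_j\left(\ord_E(f_j)+rj\right)$$
for all $\sum_jf_jt^j\in\cO(X)[t]$.
\end{lemma}

\begin{proof}
Write $r=v/u$ in lowest terms, and choose integers $u'$, $v'$ with
$uv'-u'v=1$. After shrinking $X'$, we may assume that $E$ is the fiber over
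$0$ of a smooth morphism $x\colon X'\to\AA^1$. We make the substitution
$$x=z^uw^{u'},\qquad t=z^vw^{v'},$$
where $(z,w)$ are the coordinates on $\AA^1\times\GG_{\rm m}$. The first
equation defines a subscheme $W$ of $X'\times\AA^1\times\GG_{\rm m}$, smooth
over $\AA^1\times\GG_{\rm m}$, on which $z$ cuts out the prime divisor
$F=E\times\GG_{\rm m}$. The second defines a morphism $W\to X'\times\AA^1$. It
maps $W\smallsetminus F$ isomorphically onto $\{xt\neq 0\}$, with inverse
$z=x^{v'}t^{-u'}$, $w=x^{-v}t^u$. Thus $F$ is a divisor over $X\times\AA^1$.

If $f_j=x^{k_j}g_j$ with $g_j|_E\neq 0$, then
$f_jt^j=g_j\,z^{uk_j+vj}\,w^{u'k_j+v'j}$. Since $uv'-u'v\neq 0$, terms with
the same power of $z$ have distinct powers of $w$, so they cannot cancel along
$F$. This gives the formula for $\ord_F$. Finally, from
$dx\wedge dt=z^{u+v-1}w^{u'+v'-1}\,dz\wedge dw$ we get
$$A(F)=1+(u+v-1)+u\cdot\ord_E(K_{X'/X})=uA(E)+v.$$
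\end{proof}

\begin{lemma}\label{coefficients}
In the setting of Theorem~\ref{main}, fix an integer $N\geq 1$ and
$\delta\in\QQ_+$, and let $\widetilde{\fa}\subseteq\cO(X)[t]$ be the ideal
generated by the $\fa_it^{N(m-i)}$, $0\leq i\leq m$. If
$\sum_jf_jt^j\in\cI(X\times\AA^1,\delta/m\cdot\widetilde{\fa})$, then for
every $j$,
$$f_j\in\cI(X,\alpha_j/n\cdot\fa),\qquad
\text{where }\ \alpha_j=\delta-(j+1)/N.$$
\end{lemma}

\begin{proof}
Let $E$ be a divisor over $X$ and put $e=\ord_E(\fa)/n$, so that
$\ord_E(\fa_i)\geq ie$. Take $F$ and $u$ as in Lemma~\ref{gauss}, with
$r=e/N$. Then $\ord_F(t^N)=ue$, hence $\ord_F(\widetilde{\fa})\geq ume$.
Applying (\ref{criterion}) to $F$ and dividing by $u$, we obtain
$$\ord_E(f_j)+je/N+A(E)+e/N>\delta e.$$
This says that $\ord_E(f_j)+A(E)>\alpha_je$. As $E$ is arbitrary, we conclude
by (\ref{criterion}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
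Let $h\in\cI(X,\gamma/m\cdot\fc)$. Choose a positive integer $N$ such that
$N\gamma$ is an integer, and so large that $h\in\cI(X,\delta/m\cdot\fc)$ for
$\delta=\gamma+2/N$. If $X'\to X$ is a log resolution of $\fc$ with divisor
$D$, then $X'\times\AA^1\to X\times\AA^1$ is a log resolution of the ideal
$(t^{Nm}\fc)$, with divisor $D\times\AA^1+Nm\,(X'\times\{0\})$. By the
definition of multiplier ideals,
$$h\,t^{N\delta}\in\cI\left(X\times\AA^1,\delta/m\cdot(t^{Nm}\fc)\right).$$

Let $\widetilde{\fa}$ be as in Lemma~\ref{coefficients}, and define
$\widetilde{\fb}$ in the same way. Since
$t^{Nm}\fa_i\fb_{m-i}=\fa_it^{N(m-i)}\cdot\fb_{m-i}t^{Ni}$, we have
$(t^{Nm}\fc)\subseteq\widetilde{\fa}\cdot\widetilde{\fb}$. Therefore
(\ref{subadd}) gives
$$h\,t^{N\delta}\in\cI(X\times\AA^1,\delta/m\cdot\widetilde{\fa})\cdot
\cI(X\times\AA^1,\delta/m\cdot\widetilde{\fb}).$$
We take the coefficient of $t^{N\delta}$ and apply Lemma~\ref{coefficients} to
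both factors, to get
$$h\in\sum_{j+k=N\delta}
\cI(X,\alpha_j/n\cdot\fa)\cdot\cI(X,\alpha_k/n\cdot\fb).$$
In each term we have $\alpha_j+\alpha_k=2\delta-(N\delta+2)/N=\gamma$. A term
with $\alpha_j<0$ is contained in
$\cI(X,0\cdot\fa)\cdot\cI(X,\gamma/n\cdot\fb)$, and symmetrically if
$\alpha_k<0$. Hence $h$ lies in the required sum.
\end{proof}

The first two theorems of the Introduction are now immediate.

\begin{proof}[Proof of Theorem~\ref{one_ideal}]
Take $m=n=1$, $\fa_1=\fa$ and $\fb_1=\fb$ in Theorem~\ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{asymptotic}]
Choose a multiple $m$ of $p$ such that
$\cI(X,\gamma\cdot\|\fc_p\|)=\cI(X,p\gamma/m\cdot\fc_m)$, and let $n=m!$. For
$1\leq i\leq m$ we have $\fa_i^{n/i}\subseteq\fa_n$, hence
$\fa_i^n\subseteq\fa_n^i$, and similarly for $\fb_{\bullet}$.
Theorem~\ref{main}, with $\fa=\fa_n$, $\fb=\fb_n$ and with $p\gamma$ in place
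of $\gamma$, gives
$$\cI(X,\gamma\cdot\|\fc_p\|)\subseteq\sum_{\alpha+\beta=\gamma}
\cI(X,p\alpha/n\cdot\fa_n)\cdot\cI(X,p\beta/n\cdot\fb_n).$$
Since $p$ divides $n$, the two factors are contained in
$\cI(X,\alpha\cdot\|\fa_p\|)$ and $\cI(X,\beta\cdot\|\fb_p\|)$, respectively.
\end{proof}

\begin{remark}\label{inputs}
No result about sums of ideals enters the proof of (\ref{subadd}) in
\cite{del}, which runs as follows. Let $p$, $q$ be the projections of
$X\times X$. The product of log resolutions of $\fa$ and $\fb$ is a log
resolution of $p^{-1}\fa\cdot q^{-1}\fb$, so that the K\"unneth formula for
global sections gives
$$\cI\left(X\times X,\alpha\cdot(p^{-1}\fa\cdot q^{-1}\fb)\right)
=p^{-1}\cI(X,\alpha\cdot\fa)\cdot q^{-1}\cI(X,\alpha\cdot\fb).$$
One then applies the Restriction theorem to the diagonal. That theorem says
that if $Z$ is a smooth closed subvariety of a smooth variety $V$ and
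$\fc\cdot\cO_Z\neq 0$, then
$\cI(Z,\alpha\cdot(\fc\cdot\cO_Z))\subseteq\cI(V,\alpha\cdot\fc)\cdot\cO_Z$
(see \cite[\S 9.5.A]{lazarsfeld}). It is also used in \cite{mustata}, and it
is the only point at which our proof depends on a vanishing theorem.
\end{remark}

\section{Sums of ideals on a product}

In this section $X$ and $Y$ are smooth varieties, and $p$, $q$ are the
projections of $X\times Y$. If $\mu$ is a log resolution of
$\fa\subseteq\cO_X$, then $\mu\times{\rm id}_Y$ is a log resolution of
$p^{-1}\fa$. By flat base change,
\begin{equation}\label{pullback}
\cI(X\times Y,\alpha\cdot p^{-1}\fa)=p^{-1}\cI(X,\alpha\cdot\fa),
\end{equation}
and similarly for $q$. We first deduce the technical result
\cite[Theorem~1.1]{mustata}, which is the case $\fa=\fa_n$, $\fb=\fb_n$ of the
following statement.

\begin{corollary}
Keep the hypotheses of Theorem~\ref{main}, except that $\fb$ and the $\fb_i$
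are now ideals on $Y$, and put
$\fc=\sum_{i=0}^mp^{-1}\fa_i\cdot q^{-1}\fb_{m-i}$. Then for all
$\gamma\in\QQ_+$,
$$\cI(X\times Y,\gamma/m\cdot\fc)\subseteq\sum_{\alpha+\beta=\gamma}
p^{-1}\cI(X,\alpha/n\cdot\fa)\cdot q^{-1}\cI(Y,\beta/n\cdot\fb).$$
\end{corollary}

\begin{proof}
Pull all the ideals back to $X\times Y$, and apply Theorem~\ref{main} and
(\ref{pullback}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{equality}]
The inclusion ``$\subseteq$'' is the case $m=n=1$ of the corollary. For the
converse, we may assume that $X$ and $Y$ are affine. Let
$f\in\cI(X,\alpha\cdot\fa)$ and $g\in\cI(Y,\beta\cdot\fb)$, with
$\alpha+\beta=\gamma$. Choose log resolutions $X'\to X$ of $\fa$ and
$Y'\to Y$ of $\fb$, with divisors $D_1$ and $D_2$. Their product is a common
log resolution of $p^{-1}\fa$ and $q^{-1}\fb$, on which $f\otimes g$ is a
section of
$$\cO_{X'\times Y'}\left(K_{X'\times Y'/X\times Y}
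-\lfloor\alpha\,(D_1\times Y')+\beta\,(X'\times D_2)\rfloor\right).$$
The push-forward of this sheaf is by definition the mixed multiplier ideal of
$(\alpha\cdot p^{-1}\fa)\cdot(\beta\cdot q^{-1}\fb)$, and it is again
independent of the resolution (see \cite[\S 9.2]{lazarsfeld}). Thus, as in
(\ref{criterion}), every divisor $E$ over $X\times Y$ satisfies
\begin{align*}
\ord_E(f\otimes g)+A(E)
&>\alpha\cdot\ord_E(p^{-1}\fa)+\beta\cdot\ord_E(q^{-1}\fb)\\
&\geq\gamma\cdot\ord_E(p^{-1}\fa+q^{-1}\fb).
\end{align*}
Hence $f\otimes g\in\cI\left(X\times Y,\gamma\cdot(p^{-1}\fa+q^{-1}\fb)\right)$.
\end{proof}

\end{document}
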